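\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{shuffle}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\def\1{\mathbf{1}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\fg{\mathfrak{g}}
\def\fy{\mathfrak{y}}
\def\qshuffle{\,\widehat{\shuffle}\,}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MinExt}{\mathrm{MinExt}}

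\title{Smooth rough paths, derivations and the minimal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the extension theorem for smooth rough paths of
[Bellingeri, Friz, Paycha, Prei\ss, Smooth rough paths, their geometry and
algebraic renormalization, Vietnam J. Math. 50, 2022]. The diagonal derivative
of a truncated model acts on the shuffle algebra as a time-dependent
derivation. The integral curves of this derivation form an algebra, and the
minimal extension is their constant term. The shuffle relation then holds by
construction, and no Lie group, projective limit or sewing argument is needed.
We present the proof for geometric rough paths. It applies without change to
the Hopf algebraic setting, and hence to the quasi-geometric one.
\end{abstract}

\tableofcontents

\section{Introduction}

The iterated integrals of a smooth path $x\colon[0,T]\to\R^d$,
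\[
\scal{\X_{s,t},i_1\cdots i_n}
=\int_{s\le u_1\le\dots\le u_n\le t}dx^{i_1}_{u_1}\cdots dx^{i_n}_{u_n},
\]
obey two algebraic laws. They compose over adjacent intervals by Chen's
relation \cite{Che54}, and they multiply by the shuffle relation \cite{Ree58}.
Rough path theory imposes these laws on finitely many levels, and Lyons'
extension theorem \cite{Lyo98} recovers the higher levels under an analytic
growth condition. Bellingeri, Friz, Paycha and Prei\ss\ \cite{BFPP22} found an
algebraic counterpart for rough paths whose coordinates are smooth in time.
Their \emph{fundamental theorem} says that a level-$N$ smooth rough model $\Y$
has exactly one extension $\X$ to all levels whose derivative on the diagonal
has no component above level $N$. It appears there as Theorem~2.8 (geometric
case), Proposition~3.10 (quasi-geometric case) and Theorem~4.2 (Hopf algebras).

Such an extension has to solve the linear equation
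\begin{equation}\label{eq:cartan}
\partial_t\X_{s,t}=\X_{s,t}\otimes\dot\Y_{t,t}.
\end{equation}
It is easy to solve \eqref{eq:cartan} among tensor series. The work lies in
securing the shuffle relation, which is not linear. We know of three ways to do
this.

{\bf Cartan development.} In \cite{BFPP22} the Maurer--Cartan form places
$\dot\Y_{t,t}$ in the Lie algebra of a free nilpotent Lie group. Equation
\eqref{eq:cartan} is solved in each such group of higher step, and the
solutions are assembled in a projective limit. Uniqueness is proved one level
at a time, using the center of the group. For a general Hopf algebra, the proof
relies on the regularity, in Milnor's sense, of an infinite-dimensional
character group, and on a result of \cite{TZ20} about the center.

{\bf Propagation of multiplicativity.} The regularity just mentioned is due to
Bogfjellmo, Dahmen and Schmeding \cite[Thm.~B]{BDS16}, see also \cite{BS18}.
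They solve the equation among invertible linear forms, and then prove that the
solution is multiplicative by induction on the sum of the degrees of two
factors. In a familiar variant, one shows that both sides of the shuffle
relation solve the same linear equation over the tensor square of the algebra.
To our knowledge this is the most elementary route so far. In either form it
requires a second differential equation, indexed by pairs of elements.

{\bf Sewing.} One can also regard $\Y$ as a H\"older rough path and use Lyons'
theorem, or its Hopf algebraic version \cite[Thm.~4.4]{CEMM20}. The recent
non-smooth counterpart \cite{GL26} of the linear structure of \cite{BFPP22}
likewise rests on sewing.

\medskip
In this paper we solve a differential equation in the shuffle algebra itself
rather than in its dual. The idea is already visible for the path $x$ above.
Let $D_t$ delete the first letter of a word, $D_t(iw)=\dot x^i_t\,w$, and send
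the empty word $\1$ to zero. The solution of $\dot k_t=D_tk_t$ that starts from
the word $ij$ at time $s$ is
\[
k_t=ij+(x^i_t-x^i_s)\,j+\Big(\int_s^t(x^i_u-x^i_s)\,dx^j_u\Big)\1 ,
\]
and its constant term is $\scal{\X_{s,t},ij}$. Since $D_t$ is a derivation of
the shuffle product, the product of two solutions is a solution. Taking
constant terms gives the shuffle relation. We use this description as the
\emph{definition} of the minimal extension.

The ingredients are classical. The Lie algebra of an affine group scheme
consists of invariant derivations \cite[Ch.~12]{Wat79}. Treating points, vector
fields and flows as characters, derivations and automorphisms is the principle
of the chronological calculus of Agrachev and Gamkrelidze \cite{AG79}. Passing
from convolution of linear forms to composition of operators is the ``$R$-map''
device used by Lindsay and Skalski \cite{LS08} for convolution cocycles. The
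theorem itself and the use of the diagonal derivative belong to \cite{BFPP22}.
Our contribution is the resulting proof, which is organized as follows.

\begin{itemize}
\item Proposition \ref{prop:der} and Lemma \ref{lem:par} construct the algebra
of solutions by a finite geometric series. Theorem \ref{thm:geo} reads off
existence, uniqueness and locality of the minimal extension. Multiplicativity
needs neither an induction nor a second equation, and uniqueness is obtained at
all levels at once. The only analysis used is the product rule and the
fundamental theorem of calculus.
\item The proof uses only the axioms of a graded bialgebra. It therefore gives
the Hopf algebraic statement, Theorem \ref{thm:hopf}, with no further work.
Corollary \ref{cor:paths} is the version for paths and Corollary
\ref{cor:quasi} the quasi-geometric one.
\end{itemize}

No result of \cite{BFPP22} is used. We quote Ree's criterion and Hoffman's
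isomorphism, but only to identify the Lie algebras that occur in the geometric
and quasi-geometric statements.

\section{Smooth geometric rough paths}\label{sec:geo}

\subsection{Definitions and notation}

Let $\cH=T(\R^d)$ be the span of the words in the letters $1,\dots,d$, and let
$\cH_n$ be the span of the words of length $n$. We equip $\cH$ with the shuffle
product $a\cdot b=a\shuffle b$, whose unit is the empty word $\1$, and with the
deconcatenation coproduct $\Delta w=\sum_{w=uv}u\otimes v$. The linear form
$\1^*$ takes the constant term, that is, the coefficient of $\1$. We need the
following standard properties, see \cite[Ch.~1]{Reu93}.
\begin{itemize}
\item[(H1)] $\cH=\bigoplus_{n\ge0}\cH_n$ with $\dim\cH_n<\infty$ and
$\cH_0=\R\1$. Moreover $\cH_i\cdot\cH_j\subset\cH_{i+j}$,
$\Delta\cH_n\subset\bigoplus_{i+j=n}\cH_i\otimes\cH_j$, and $\1^*$ vanishes on
$\cH_n$ for $n\ge1$.
\item[(H2)] $\Delta$ is coassociative with counit $\1^*$.
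\item[(H3)] $\Delta$ and $\1^*$ are morphisms of unital algebras.
\end{itemize}
All proofs in this section use only (H1)--(H3). A reader interested in the
general case may take $\cH$ to be any algebra with these properties from the
outset.

Put $\cH^n=\cH_0\oplus\dots\oplus\cH_n$, $\cH^{-1}=0$ and $\cH^\infty=\cH$, and
write $\Delta h=\sum h'\otimes h''$. For $0\le n\le\infty$, the linear forms on
$\cH^n$ are an associative algebra with unit $\1^*$ under
\[
\scal{\psi\star\phi,h}=\sum\scal{\psi,h'}\scal{\phi,h''}.
\]
For words this is the algebra of tensor series truncated at level $n$, and
$\star$ is the tensor product. A form $\phi$ on $\cH^n$ is a {\bf level-$n$
character} if $\scal{\phi,\1}=1$ and
$\scal{\phi,a\cdot b}=\scal{\phi,a}\scal{\phi,b}$ for all $a\in\cH_i$,
$b\in\cH_j$ with $i+j\le n$.

\begin{definition}\label{def:model}
Let $n\in\N\cup\{\infty\}$. A level-$n$ {\bf smooth rough model} is a family
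$(\X_{s,t})_{s,t\in[0,T]}$ of linear forms on $\cH^n$ such that
\begin{itemize}
\item[(i)] each $\X_{s,t}$ is a level-$n$ character;\footnote{In \cite{BFPP22}
the condition $\scal{\X_{s,t},\1}=1$ is replaced by $\X\not\equiv0$. This is
equivalent: a multiplicative form takes the value $0$ or $1$ at $\1$, in the
first case it is zero, and if one $\X_{s,t}$ is zero then all are, by (ii).}
\item[(ii)] Chen's relation $\X_{s,u}\star\X_{u,t}=\X_{s,t}$ holds for all
$s,u,t$;
\item[(iii)] $t\mapsto\scal{\X_{s,t},h}$ is smooth for all $s$ and all
$h\in\cH^n$.
\end{itemize}
Its {\bf diagonal derivative} is $\dot\X_{t,t}=\partial_r|_{r=t}\X_{t,r}$. When
$n=\infty$ we do not mention the level.
\end{definition}

A form $\phi$ with $\scal{\phi,\1}=1$ has the inverse
$\sum_{j\ge0}(\1^*-\phi)^{\star j}$, a sum which is finite on each element of
its domain. Hence Chen's relation gives $\X_{s,s}=\1^*$ and
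$\X_{s,t}=\X_{0,s}^{-1}\star\X_{0,t}$. In particular a model is smooth in
$(s,t)$, and $\dot\X_{t,t}$ is smooth in $t$. Differentiating
$\X_{s,r}=\X_{s,t}\star\X_{t,r}$ at $r=t$ gives
\begin{equation}\label{eq:diff}
\partial_t\X_{s,t}=\X_{s,t}\star\dot\X_{t,t}.
\end{equation}

For $N\in\N$, let $\fg^N(\cH)$ be the space of forms $\alpha$ on $\cH$ that
vanish on $\cH_n$ for all $n>N$ and satisfy
\begin{equation}\label{eq:inf}
\scal{\alpha,a\cdot b}=\scal{\alpha,a}\scal{\1^*,b}+\scal{\1^*,a}\scal{\alpha,b},
\qquad a,b\in\cH.
\end{equation}
By bilinearity, \eqref{eq:inf} says that $\alpha$ vanishes on $\1$ and on all
products of two homogeneous elements of positive degree. {\bf Ree's criterion}
(\cite{Ree58}, \cite[Thm.~3.1]{Reu93}) states that a linear combination of
words, over any alphabet, is a Lie polynomial if and only if it is orthogonal
to the empty word and to all shuffles of two non-empty words. Thus
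$\fg^N(T(\R^d))$ is the space $\cL^N(\R^d)$ of Lie polynomials of degree at
most $N$, in terms of which \cite[Thm.~2.8]{BFPP22} is phrased.

\begin{definition}\label{def:min}
A smooth rough model $\X$ is an {\bf extension} of a level-$N$ smooth rough
model $\Y$ if $\X_{s,t}$ and $\Y_{s,t}$ agree on $\cH^N$ for all $s,t$. The
extension is {\bf minimal} if $\dot\X_{t,t}\in\fg^N(\cH)$ for all $t$.
\end{definition}

Finally, a form $\phi$ on $\cH^n$ defines two operators on $\cH^n$,
\[
L_\phi h=\sum\scal{\phi,h'}\,h'',\qquad R_\phi h=\sum h'\,\scal{\phi,h''}.
\]
For words, $L_\phi$ removes prefixes and $R_\phi$ removes suffixes. Both
preserve $\cH^m$ for every $m\le n$. By definition
$\scal{\psi\star\phi,h}=\scal{\psi,R_\phi h}$, and (H2) gives
\begin{equation}\label{eq:LR}
\1^*\circ L_\phi=\phi=\1^*\circ R_\phi,\qquad L_{\1^*}=\id,\qquad
L_{\psi\star\phi}=L_\phi L_\psi,\qquad L_\psi R_\phi=R_\phi L_\psi.
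\end{equation}

\subsection{The algebra of parallel curves}

Fix $N\in\N$ and a level-$N$ smooth rough model $\Y$. Let $\fy_t$ be the form
on $\cH$ that equals $\dot\Y_{t,t}$ on $\cH^N$ and vanishes on $\cH_n$ for
$n>N$, and put
\[
D_t:=L_{\fy_t}.
\]

\begin{proposition}\label{prop:der}
For every $t$ one has $\fy_t\in\fg^N(\cH)$. The operator $D_t$ is a derivation
of $\cH$, and it maps $\cH^n$ into $\cH^{n-1}$ for every $n\ge0$.
\end{proposition}

\begin{proof}
Since $\scal{\Y_{t,r},\1}$ is constant, $\scal{\fy_t,\1}=0$. By (H1), $D_t$
therefore lowers the degree. Let $a\in\cH_i$ and $b\in\cH_j$ with $i,j\ge1$. If
$i+j>N$, then $\scal{\fy_t,a\cdot b}=0$ by definition. If $i+j\le N$, then
$\scal{\Y_{t,r},a\cdot b}=\scal{\Y_{t,r},a}\scal{\Y_{t,r},b}$ is a product of
two functions of $r$ that vanish at $r=t$, so again
$\scal{\fy_t,a\cdot b}=0$. Thus $\fy_t\in\fg^N(\cH)$. For arbitrary
$a,b\in\cH$, (H3) and \eqref{eq:inf} now give
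\[
D_t(a\cdot b)=\sum\scal{\fy_t,a'\cdot b'}\,a''\cdot b''
=(D_ta)\cdot b+a\cdot(D_tb).\qedhere
\]
\end{proof}

We call {\bf parallel curve} a smooth map $k\colon[0,T]\to\cH^n$, for some
finite $n$, such that $\dot k_t=D_tk_t$. We write $\cK$ for the vector space of
parallel curves.

\begin{lemma}\label{lem:par}
The space $\cK$ is a unital algebra under the pointwise product, and it is
stable under $R_\phi$ for every form $\phi$ on $\cH$. For each $s\in[0,T]$, the
evaluation $k\mapsto k_s$ is an algebra isomorphism from $\cK$ onto $\cH$.
\end{lemma}

\begin{proof}
Both $\partial_t$ and $D_t$ are derivations of the algebra of curves, and both
commute with $R_\phi$, by \eqref{eq:LR}. So $\cK=\ker(\partial_t-D_t)$ is a
unital subalgebra stable under $R_\phi$. Evaluation is an algebra morphism, and
it remains to see that it is bijective. On smooth curves in $\cH^n$ put
$(Jk)_t=\int_s^tD_uk_u\,du$. Such a curve is parallel with $k_s=h$ if and only
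if $k-Jk=h$. Since $J$ lowers the degree, $J^{n+1}=0$. So for every $n$ with
$h\in\cH^n$ there is exactly one solution, namely
\begin{equation}\label{eq:series}
k=h+Jh+\dots+J^nh.\qedhere
\end{equation}
\end{proof}

\subsection{The minimal extension}

\begin{theorem}[{Fundamental theorem, \cite[Thm.~2.8]{BFPP22}}]\label{thm:geo}
Every level-$N$ smooth rough model $\Y$ has exactly one minimal extension
$\X=\MinExt(\Y)$. Its diagonal derivative is that of $\Y$, extended by zero.
For $s\le t$, the {\bf signature} $\X_{s,t}$ depends only on the $\Y_{u,v}$
with $s\le u\le v\le t$.
\end{theorem}

\begin{proof}
(Construction) By Lemma \ref{lem:par} we may define forms $\X_{s,t}$ on $\cH$
by
\begin{equation}\label{eq:def}
\scal{\X_{s,t},k_s}:=\scal{\1^*,k_t},\qquad k\in\cK.
\end{equation}
Each $\X_{s,t}$ is a character, because it is the composition of the algebra
morphisms $k_s\mapsto k\mapsto k_t\mapsto\scal{\1^*,k_t}$. The right-hand side
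of \eqref{eq:def} is smooth in $t$, with derivative
$\scal{\1^*,D_sk_s}=\scal{\fy_s,k_s}$ at $t=s$. Hence
$\dot\X_{s,s}=\fy_s\in\fg^N(\cH)$. To check Chen's relation, put
$\phi=\X_{u,t}$ and apply \eqref{eq:def} to the parallel curve $R_\phi k$:
\[
\scal{\X_{s,u}\star\phi,k_s}=\scal{\X_{s,u},R_\phi k_s}=\scal{\1^*,R_\phi k_u}
=\scal{\phi,k_u}=\scal{\1^*,k_t}=\scal{\X_{s,t},k_s}.
\]

(Extension and uniqueness) Let $\Z$ be a smooth rough model of level
$n\in\{N,\infty\}$ such that $\dot\Z_{t,t}=\fy_t$ on $\cH^n$ for all $t$. Fix
$s$ and $h\in\cH^n$, and put $k_t=L_{\Z_{s,t}}h$. By \eqref{eq:diff} and
\eqref{eq:LR}, $k_s=h$ and $\dot k_t=L_{\Z_{s,t}\star\fy_t}h=D_tk_t$. So $k$ is
parallel, and
\[
\scal{\X_{s,t},h}=\scal{\1^*,k_t}=\scal{\Z_{s,t},h}.
\]
The choice $\Z=\Y$ shows that $\X$ extends $\Y$. We may also take for $\Z$ any
minimal extension of $\Y$, since its diagonal derivative equals $\dot\Y_{t,t}$
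on $\cH^N$ and vanishes in higher degrees. This gives $\Z=\X$.

(Locality) For $s\le t$, the value of \eqref{eq:series} at time $t$ involves
$\fy_u$ only for $s\le u<t$, and this $\fy_u$ is given by the right derivative
of $v\mapsto\Y_{u,v}$ at $v=u$.
\end{proof}

\begin{remark}[An explicit formula]
Inserting \eqref{eq:series} in \eqref{eq:def} and using \eqref{eq:LR}, we find
for $s\le t$
\[
\X_{s,t}=\1^*+\sum_{j\ge1}\int_{s\le u_1\le\dots\le u_j\le t}
\fy_{u_1}\star\dots\star\fy_{u_j}\,du_1\cdots du_j,
\]
a finite sum on each element of $\cH$. This is the solution of
\eqref{eq:cartan}, so we recover the Cartan development of \cite{BFPP22}.
\end{remark}

\begin{example}
Take two letters $i\ne j$ and the pure area model
$\Y_{s,t}=\1^*+(t-s)[e_i,e_j]$ of level $2$. Then $D_t(ijw)=w$ and
$D_t(jiw)=-w$, and $D_t$ vanishes on all other words. The parallel curve
through $ijji$ at time $s$ is
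\[
k_t=ijji+(t-s)\,ji-\tfrac12(t-s)^2\,\1.
\]
Thus $\scal{\X_{s,t},ijji}=-\frac12(t-s)^2$, in agreement with
$\X_{s,t}=\exp_\otimes((t-s)[e_i,e_j])$.
\end{example}

\section{The general Hopf algebraic setting}

\subsection{Smooth rough models and paths on a Hopf algebra}

Let now $\cH$ be any connected graded Hopf algebra over $\R$ with
finite-dimensional homogeneous components. We do not need $\cH$ to be
commutative. Definitions \ref{def:model} and \ref{def:min} keep their meaning,
and $\fg^N(\cH)$ is the space of level-$N$ truncated infinitesimal characters
of \cite[Sec.~4.1]{BFPP22}, extended by zero.

\begin{theorem}\label{thm:hopf}
Every level-$N$ smooth rough model $\Y$ over $\cH$ has exactly one minimal
extension $\X=\MinExt(\Y)$. Its diagonal derivative is that of $\Y$, extended
by zero, and for $s\le t$ the form $\X_{s,t}$ depends only on the $\Y_{u,v}$
with $s\le u\le v\le t$.
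\end{theorem}

\begin{proof}
Properties (H1)--(H3) are among the axioms on $\cH$, and the proofs in Section
\ref{sec:geo} use nothing else.
\end{proof}

Theorem 4.2 of \cite{BFPP22} is worded for paths instead of models. A level-$n$
{\bf smooth rough path} is a family $(\X_t)_{t\in[0,T]}$ of level-$n$
characters such that $t\mapsto\scal{\X_t,h}$ is smooth for every $h\in\cH^n$.
Level-$n$ characters form a group under $\star$, the inverse being composition
with the antipode. Hence the increments $\X_{s,t}=\X_s^{-1}\star\X_t$ form a
model, with $\dot\X_{t,t}=\X_t^{-1}\star\dot\X_t$.

\begin{corollary}[{\cite[Thm.~4.2]{BFPP22}}]\label{cor:paths}
Let $\Y$ be a level-$N$ smooth rough path over $\cH$. Then $\Y_0$ extends to a
character $g$ of $\cH$. For each such $g$ there is exactly one smooth rough
path $\X$ with $\X_0=g$ that agrees with $\Y$ on $\cH^N$ and satisfies
$\X_t^{-1}\star\dot\X_t\in\fg^N(\cH)$ for all $t$. For $s\le t$, its increment
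$\X_{s,t}$ is independent of $g$ and depends only on $\Y|_{[s,t]}$.
\end{corollary}

\begin{proof}
A path starting at $g$ is given by $\X_t=g\star\X_{0,t}$. It has the required
properties if and only if its increments are a minimal extension of those of
$\Y$. So Theorem \ref{thm:hopf} gives everything but the existence of $g$. For
$r\in[0,1]$ and $h\in\cH_j$, $j\le N$, put $\scal{\Z_r,h}=r^j\scal{\Y_0,h}$.
This is a level-$N$ smooth rough path from $\1^*$ to $\Y_0$. The minimal
extension of its increments, evaluated at $(0,1)$, is a character that extends
$\Y_0$.
\end{proof}

\begin{remark}
Uniqueness for paths has to be understood up to the starting point, in line
with the identification of paths and models made in \cite{BFPP22}. For example,
the constant paths $\1^*$ and $\exp_\otimes[e_1,e_2]$ are both minimal
extensions of the trivial level-$1$ path over $\R^2$.
\end{remark}

\subsection{Smooth quasi-geometric rough paths}

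Let $A$ be an alphabet with a weight $\omega\colon A\to\{1,2,\dots\}$ that
takes each value finitely often. Let $\{\,,\}$ be a commutative and associative
operation on $A\cup\{0\}$, with $0$ absorbing, such that
$\omega(\{a,b\})=\omega(a)+\omega(b)$ whenever $\{a,b\}\ne0$. On the span
$T_\omega(A)$ of the words, graded by total weight, the quasi-shuffle product
has unit $\1$ and is defined by
\[
va\qshuffle wb=(v\qshuffle wb)\,a+(va\qshuffle w)\,b+(v\qshuffle w)\,\{a,b\}.
\]
By Hoffman's theorem \cite[Thm.~3.3]{Hof00},
$\hat\cH=(T_\omega(A),\qshuffle,\Delta)$ is a connected graded Hopf algebra,
and his exponential $\Phi_H$ is an isomorphism of graded Hopf algebras from
$\cH=(T_\omega(A),\shuffle,\Delta)$ onto $\hat\cH$. We denote its inverse by
$\Psi_H$ and transposes by a star.

The {\bf smooth quasi-geometric rough models} of \cite{BFPP22} are the smooth
rough models over $\hat\cH$. Minimality is defined there by means of
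$\hat\cL^N_\omega(A):=\Psi_H^*\cL^N_\omega(A)$, where $\cL^N_\omega(A)$ is the
space of Lie polynomials of weighted degree at most $N$.

\begin{corollary}[{\cite[Prop.~3.10]{BFPP22}}]\label{cor:quasi}
Every level-$N$ smooth quasi-geometric rough model $\Y$ has exactly one
extension $\X$ with $\dot\X_{t,t}\in\hat\cL^N_\omega(A)$ for all $t$. For
$s\le t$, the form $\X_{s,t}$ depends only on the $\Y_{u,v}$ with
$s\le u\le v\le t$. Moreover $\X=\Psi_H^*\,\MinExt(\Phi_H^*\Y)$.
\end{corollary}

\begin{proof}
By Ree's criterion $\cL^N_\omega(A)=\fg^N(\cH)$, hence
$\hat\cL^N_\omega(A)=\fg^N(\hat\cH)$. The first two claims are therefore
Theorem \ref{thm:hopf} for $\hat\cH$. As $\Phi_H$ preserves product, coproduct
and degree, $\Phi_H^*\X$ is a minimal extension of the model $\Phi_H^*\Y$ over
$\cH$. The last claim follows by uniqueness.
\end{proof}

\begin{thebibliography}{CEMM20}

\bibitem[AG79]{AG79}
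A.~A. Agrachev and R.~V. Gamkrelidze.
The exponential representation of flows and the chronological calculus.
{\em Math. USSR Sb.}, 35(6):727--785, 1979.

\bibitem[BDS16]{BDS16}
G.~Bogfjellmo, R.~Dahmen, and A.~Schmeding.
Character groups of Hopf algebras as infinite-dimensional Lie groups.
{\em Ann. Inst. Fourier}, 66(5):2101--2155, 2016. arXiv:1501.05221.

\bibitem[BFPP22]{BFPP22}
C.~Bellingeri, P.~K. Friz, S.~Paycha, and R.~Prei\ss.
Smooth rough paths, their geometry and algebraic renormalization.
{\em Vietnam J. Math.}, 50:719--761, 2022.
Statements are numbered as in arXiv:2111.15539.

\bibitem[BS18]{BS18}
G.~Bogfjellmo and A.~Schmeding.
The geometry of characters of Hopf algebras.
In {\em Computation and Combinatorics in Dynamics, Stochastics and Control},
Abel Symposia 13. Springer, 2018. arXiv:1704.01099.

\bibitem[CEMM20]{CEMM20}
C.~Curry, K.~Ebrahimi-Fard, D.~Manchon, and H.~Z. Munthe-Kaas.
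Planarly branched rough paths and rough differential equations on homogeneous
spaces.
{\em J. Differential Equations}, 269:9740--9782, 2020. arXiv:1804.08515.

\bibitem[Che54]{Che54}
K.-T. Chen.
Iterated integrals and exponential homomorphisms.
{\em Proc. London Math. Soc. (3)}, 4:502--512, 1954.

\bibitem[GL26]{GL26}
M.~Geller and T.~Lyons.
The geometry of rough path space. arXiv:2601.15402, 2026.

\bibitem[Hof00]{Hof00}
M.~E. Hoffman.
Quasi-shuffle products.
{\em J. Algebraic Combin.}, 11:49--68, 2000.

\bibitem[LS08]{LS08}
J.~M. Lindsay and A.~Skalski.
Quantum stochastic convolution cocycles II.
{\em Comm. Math. Phys.}, 280:575--610, 2008. arXiv:math/0611497.

\bibitem[Lyo98]{Lyo98}
T.~Lyons.
Differential equations driven by rough signals.
{\em Rev. Mat. Iberoamericana}, 14(2):215--310, 1998.

\bibitem[Ree58]{Ree58}
R.~Ree.
Lie elements and an algebra associated with shuffles.
{\em Ann. of Math. (2)}, 68:210--220, 1958.

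\bibitem[Reu93]{Reu93}
C.~Reutenauer.
{\em Free Lie Algebras}. Oxford University Press, 1993.

\bibitem[TZ20]{TZ20}
N.~Tapia and L.~Zambotti.
The geometry of the space of branched rough paths.
{\em Proc. London Math. Soc. (3)}, 121:220--251, 2020. arXiv:1810.12179.

\bibitem[Wat79]{Wat79}
W.~C. Waterhouse.
{\em Introduction to Affine Group Schemes}.
Graduate Texts in Mathematics 66. Springer, 1979.

\end{thebibliography}

\end{document}
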